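# On the renormalization of near-extremal correlators of chiral primary operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** The order at which a correlator of extended (single-particle) chiral primary operators in $\mathcal N=4$ SYM first depends on the coupling is found for any number of points and any dimensions. Let the dimensions obey $k_1+\dots+k_n=p+2m$. It is shown that for $2\le m\le n-2$ the correlator vanishes below $n-m$ loops and does not vanish at $n-m$ loops, for every $SU(N)$ with $N\ge p$. At large $N$ the extremal and subextremal correlators are the only non-renormalized connected ones with more than three points. For $m=2$ a component of the leading term is computed in closed form, and it disproves the factorization conjecture for near-extremal correlators. When two of the operators have dimension 2, an integrated version of the correlator is computed in the planar limit at any 't Hooft coupling. It vanishes in supergravity and is non-zero at order $\alpha'^3$.

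## 1 Introduction

In the AdS/CFT correspondence [1] the scalars $s^I$ of type IIB supergravity on $AdS_5\times S^5$ couple to chiral primary operators (CPOs) of $\mathcal N=4$ SYM. Arutyunov and Frolov [2] showed that a derivative-dependent redefinition of these scalars changes 3- and 4-point functions, and interpreted it as a change of the basis of CPOs. They also checked that the subextremal quartic couplings vanish. The extremal and subextremal 4-point functions of the operators dual to $s^I$, which they called extended CPOs, are then zero. At finite $N$ these operators are now defined by orthogonality to all multi-trace CPOs, and are known as single-particle operators [3]. We denote them by $O_k$.

It is natural to ask how far this vanishing goes. Consider the connected correlator

$$
G=\langle O_p(x_0)\,O_{k_1}(x_1)\cdots O_{k_n}(x_n)\rangle_c,\qquad k_1+\dots+k_n=p+2m, \tag{1.1}
$$

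with $n\ge3$ and $2\le k_i\le p\le N$. The extremal ($m=0$) and subextremal ($m=1$) correlators are not renormalized [4]. Those with $m\le n-2$ are called near-extremal.

D'Hoker, Erdmenger, Freedman and Pérez-Victoria [5] found that, through order $g^2$, near-extremal correlators of single-trace CPOs are sums of products of lower-point functions. They conjectured that all near-extremal supergravity couplings vanish. Factorization in the full gauge theory was stated as Conjecture I(4) by D'Hoker and Pioline [6].

The later results support this picture. The vanishing of the supergravity couplings was proved by Duboeuf, Malek and Samtleben [7]. Aprile et al. [3] proved that every near-extremal correlator (1.1) is zero in the free theory. Thus the same pattern appears at the two ends of the range of couplings.

We show that the pattern does not hold in between, and we find exactly where it ends.

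**(I)** For $2\le m\le n-2$ and every $N\ge p$, the correlator $G$ has no terms below order $g^{2(n-m)}$, and its term of order $g^{2(n-m)}$ is non-zero. For $m\ge n-1$ the term of order $g^2$ is non-zero. This holds for every $N\ge p$ if $m=n-1$, and for all sufficiently large $N$ if $m\ge n$. Together with [4], this shows that at large $N$ the correlator (1.1) is non-renormalized if and only if $m\le1$.

**(II)** For $m=2$ and a suitable polarization the leading term is given by eq. (3.7). It does not factorize. The factorization conjecture is therefore false, both for extended CPOs and, at large $N$, for single-trace ones. The first counterexample is $\langle O_4O_2O_2O_2O_2\rangle$ at two loops.

**(III)** Let $2\le m\le n-2$, and let two of the $k_i$ equal 2. An integral of a coincident-point limit of $G$ is then given in the planar limit by eq. (5.4). At large $\lambda=g^2N$ it is a non-zero multiple of $\zeta(3)\lambda^{-3/2}$.

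Throughout we use the non-renormalization of 2- and 3-point functions [8] and of extremal correlators [4]. The planar one-loop 4-point function [9] is needed only for $m\ge n$, and the localization formula of [10, 11] only for (III).

Several ingredients come from earlier work. The colour argument of section 3 extends those of [3, 5] to all loop orders. Products of ladder integrals like those in (3.7) are known from 4-point functions at large charge [12].

The lowest cases of non-vanishing are also implicit in the literature. Integrated 4-point functions mixing single- and multi-trace operators of low dimension were computed in [11, 13], and it was noticed in [13] that off-diagonal ones start at higher loops. Planar two-loop 5- and 6-point functions were constructed in [14]; we have not compared our formula with them. As far as we know, these results have not been related to the conjecture, and (I)–(III) for general $n$ are new.

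Section 2 fixes the conventions and describes an OPE limit that lowers the number of points. Statements (I), (II) and (III) are derived in sections 3, 4 and 5. The matrix model calculation is given in the appendix.

## 2 Extended CPOs and their fusion

The scalar part of the Euclidean Lagrangian is $\mathrm{tr}\big(\tfrac12(D_\mu\phi^i)^2-\tfrac{g^2}{8}[\phi^i,\phi^j]^2\big)$. We form the complex fields $Z=(\phi^1+i\phi^2)/\sqrt2$, and similarly $X$ and $Y$. Their propagators are

$$
\langle Z_{ab}(x)\bar Z_{cd}(0)\rangle=\Big(\delta_{ad}\delta_{bc}-\frac1N\delta_{ab}\delta_{cd}\Big)D(x),\qquad D(x)=\frac1{4\pi^2x^2},
$$

and we write $D_{ij}=D(x_i-x_j)$.

A CPO of dimension $k$ is an invariant polynomial $A$ of degree $k$ in a traceless matrix, evaluated on $y\cdot\phi(x)$ with $y^2=0$. The 2-point function $\langle A(\bar Z)B(Z)\rangle=(A,B)D^k$ defines a positive definite pairing of such polynomials.

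Let $T_k=\mathrm{tr}\,Z^k$. The traces $T_2,\dots,T_N$ are algebraically independent. For $2\le k\le N$ the extended CPO $O_k$ is $T_k$ plus the combination of multi-traces that makes it orthogonal to all multi-traces. Hence

$$
(O_p,B)=\mathcal N_p\,[T_p]B,\qquad \mathcal N_p=(O_p,O_p)>0, \tag{2.1}
$$

where $[T_p]B$ is the coefficient of the single trace $T_p$ in $B$. At large $N$ one has $\mathcal N_p\sim pN^p$, and a product of $j+1$ traces enters $O_k$ with a coefficient $O(N^{-j})$ [3].

Take two CPOs $A$ and $B$ of dimensions $a$ and $b$, and an integer $1\le j<\min(a,b)$. Let $A_j$ be the part of $A(Z+Y)$ of degree $j$ in $Y$, and let $B_j$ be the part of $B(Z+\bar Y)$ of degree $j$ in $\bar Y$. These are components of the same $SO(6)$ multiplets as $A$ and $B$.

The product $A_jB_j$ has $Z$-charge $a+b-2j$. By the unitarity bound, the operators of lowest dimension with this charge are CPOs built from $Z$. Their OPE coefficients are fixed by protected 3-point functions, so at any coupling

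$$
\lim_{x\to x'}\frac{A_j(x)B_j(x')}{D(x-x')^j}=(A*_jB)\big(Z(x')\big),\qquad
A*_jB=\frac1{j!}\,\partial_{\alpha_1}\!\cdots\partial_{\alpha_j}A\;\partial_{\alpha_1}\!\cdots\partial_{\alpha_j}B . \tag{2.2}
$$

Here $\alpha$ labels an orthonormal basis of $su(N)$. We call this operation fusion.

Eq. (2.2) may be used inside connected correlators, because terms with $A$ and $B$ in different connected factors are regular as $x\to x'$. Also, $SO(6)$ acts transitively on null directions. Therefore, *if a connected correlator vanishes for all positions and polarizations, at a given order in $g$ or at a given coupling, then so does the fused correlator.*

For $j=1$ the operation obeys the Leibniz rule, and

$$
T_a*_1T_b=ab\Big(T_{a+b-2}-\frac1N\,T_{a-1}T_{b-1}\Big),\qquad T_1=0. \tag{2.3}
$$

Fusing with a multi-trace gives only multi-traces. The single-trace coefficient of $A*_1B$ is thus $ab$ times the product of those of $A$ and $B$. This fusion sends $(n,m)$ to $(n-1,m-1)$ and preserves $n-m$.

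## 3 Colour factors and the first renormalized order

We begin with the vanishing of the low orders. Let the operators at $x_1,\dots,x_n$ be arbitrary products of traces, with $t$ traces in total, and draw each trace as a separate vertex. We use bare perturbation theory in a covariant gauge, regularized by dimensional reduction. Quartic vertices are split into their colour structures, so that each graph is a colour factor times a space-time integral.

Take a connected graph of order $g^{2\ell}$. Remove the vertex $O_p$, leaving $p$ half-lines, and call the result $\Gamma$. The colour tensor of $O_p$ is totally symmetric. The colour factor of the graph is therefore proportional to $(O_p,c_\Gamma)$, where $c_\Gamma(z)$ is the invariant polynomial obtained by contracting every half-line with the same traceless matrix $z$. It vanishes in two cases.

*(i) $\Gamma$ is disconnected.* Each component has at least one half-line, so $c_\Gamma$ is a product of invariants of positive degree. It is a sum of multi-traces and drops out by (2.1).

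*(ii) Some interaction vertex does not lie on a closed loop of $\Gamma$.* Then each line of this vertex leads to a separate branch, and each branch defines a matrix $u(z)$ that is covariant under conjugation. If $z$ is diagonal, $u(z)$ is invariant under the maximal torus and so is diagonal too. Every interaction vertex has the colour structure $\mathrm{tr}\,u_1[u_2,u_3]$ or $\mathrm{tr}\,[u_1,u_2][u_3,u_4]$. Hence $c_\Gamma$ vanishes on diagonal matrices, and by invariance it vanishes identically.

Now let $\Gamma$ be connected, with $E$ internal lines, $V_3$ cubic vertices and $V_4$ quartic vertices. We have $V_3+2V_4=2\ell$ and $2E+p=\sum k_i+3V_3+4V_4$. The number of loops of $\Gamma$ is

$$
h=E-(t+V_3+V_4)+1=\ell+m-t+1 . \tag{3.1}
$$

If $\ell=0$, the condition $h\ge0$ gives $t-m\le1$. If $\ell>0$, then (ii) requires $h\ge1$, that is $\ell\ge t-m$. Thus

$$
\text{for } t-m\ge2, \text{ all graphs with } \ell<t-m \text{ vanish.} \tag{3.2}
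$$

The same is true for disconnected graphs. A component that does not contain $O_p$ and has $t'$ traces carries total dimension at least $2t'$. Discarding it lowers $m$ by at least $t'$, so it cannot lower $t-m$.

Since $t\ge n$, eq. (3.2) proves the vanishing part of (I). It also shows that, for $n-m\ge1$, multi-trace admixtures at $x_1,\dots,x_n$ do not contribute at order $g^{2(n-m)}$.

Next we compute this order for $m=2$. Put $r=n-2\ge1$ and choose the polarizations

$$
O_p(\bar Z),\qquad T_{k_1}(Z+X),\qquad T_{k_2}(Z+\bar X),\qquad T_{k_i}(Z),\quad i=3,\dots,n. \tag{3.3}
$$

Charge conservation selects the terms with two fields $X$ at $x_1$ and two fields $\bar X$ at $x_2$. By (3.1), at $\ell=r$ the graph $\Gamma$ has exactly one loop.

Two units of $X$-charge flow from $x_1$ to $x_2$, and no line carries more than one. So no single line can separate these two vertices, and both lie on the loop. Cutting one line in each arc of the loop does separate them. Hence every line of the loop is an $X$ propagator.

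By (ii), the trees attached to the loop contain no interaction vertices. There is no $ZZ$ propagator. Each tree is therefore either a half-line, or one vertex $T_{k_i}$, $i\ge3$, with $k_i-1$ half-lines. It follows that all $Z$ fields at $x_1$ and $x_2$ are contracted with $O_p$. It also follows that the loop has $r$ vertices of the type $X\bar XZ\bar Z$, each joined to $x_0$ and to one of $x_3,\dots,x_n$.

For diagonal $Z$ and $\bar Z$ this interaction is

$$
-\frac{g^2}2\,\mathrm{tr}\big([Z,X][\bar Z,\bar X]+[Z,\bar X][\bar Z,X]\big)
=g^2\sum_{a,b}(z_a-z_b)(\bar z_a-\bar z_b)X_{ab}\bar X_{ba}. \tag{3.4}
$$

Contraction with $T_{k_i}$ replaces $\bar z_a-\bar z_b$ by $k_i(z_a^{k_i-1}-z_b^{k_i-1})$. Only off-diagonal components of $X$ propagate, so the $1/N$ term of the propagator plays no role. The part of $T_k(Z+X)$ quadratic in $X$ is

$$
\frac k2\sum_{a,b}q_k\,X_{ab}X_{ba},\qquad q_k=\frac{z_a^{k-1}-z_b^{k-1}}{z_a-z_b}.
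$$

All the surviving graphs thus have the same colour polynomial,

$$
c(z)=\frac12\prod_{i=1}^nk_i\;\sum_{a,b}q_{k_1}q_{k_2}\prod_{i=3}^n(z_a-z_b)(z_a^{k_i-1}-z_b^{k_i-1}). \tag{3.5}
$$

Monomials containing both $z_a$ and $z_b$ sum to multi-traces. The monomials $z_a^p$ and $z_b^p$ occur in the summand with coefficient one, and each sums to $NT_p$. Hence $[T_p]c=N\prod_ik_i$.

For a subset $S\subset\{3,\dots,n\}$ with $s$ elements define

$$
P_S=\sum_{(i_1,\dots,i_s)}\int D(x_1-w_1)D(w_1-w_2)\cdots D(w_s-x_2)\prod_{j=1}^sD(w_j-x_0)D(w_j-x_{i_j})\,d^4w_j . \tag{3.6}
$$

The sum runs over the orderings of $S$, and $P_\emptyset=D_{12}$. For distinct points these integrals converge by power counting, and they are positive. Distributing the vertices over the two arcs, we obtain

$$
G=(-g^2)^r\,N\mathcal N_p\prod_{i=1}^nk_i\;D_{01}^{k_1-2}D_{02}^{k_2-2}\prod_{i=3}^nD_{0i}^{k_i-1}\;\sum_SP_SP_{\bar S}+O(g^{2r+2}), \tag{3.7}
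$$

where $\bar S$ is the complement of $S$. The leading term is exact in $N$ and is non-zero. For $n=3$ it is the familiar one-loop box.

Let now $2<m\le n-1$. Fusing $m-2$ times with $j=1$ gives a correlator with $m=2$ and $r=n-m$. By (2.3) its operators have non-zero single-trace parts, and by (3.2) only these parts matter at order $g^{2r}$. This order is non-zero by (3.7). So $G$ is non-zero at order $g^{2(n-m)}$ as well.

The remaining case is $m\ge n$, which we treat at large $N$. Put $l_0=p-2$ and $l_i=k_i-2$. The sum of all the $l$'s is even, and the largest one obeys $l_0\le l_1+\dots+l_n$. Hence the product of the $SU(2)$ representations with highest weights $l_0,\dots,l_n$ contains a singlet.

Fusion combines $l$ and $l'$ into $l+l'-2(j-1)$, with $0\le j-1\le\min(l,l')$. This is the Clebsch–Gordan rule. We can therefore fuse the operators at $x_3,\dots,x_n$ into one operator in such a way that the four remaining weights still admit a singlet.

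Write $\hat T_k=N^{-k/2}T_k$, and let $O(1/N)$ stand for products of the $\hat T$'s with coefficients of that order. The planar contractions give $\hat T_a*_j\hat T_b=\frac{ab}N\hat T_{a+b-2j}+O(N^{-2})$. A contraction of two products of the $\hat T$'s is at most $O(1)$. It is $O(1/N)$ if one of them is a single trace that is not fully contracted. Since $j<\min(a,b)$, fusion preserves the form $\hat T+O(1/N)$ up to a non-zero overall factor. The extended CPOs have this form.

A connected correlator of $t$ operators $\hat T$ is $O(N^{2-t})$, and it depends on the coupling only if $t\ge4$. The admixtures thus change the coupling-dependent part of the final 4-point function by $O(N^{-3})$ at most.

Its term of order $\lambda/N^2$ is the planar one-loop correlator of four single traces. By [9], this is a universal non-zero function times

$$
\sum_{\{b_{ij}\}}\prod_{i<j}\Big(\frac{y_i\cdot y_j}{x_{ij}^2}\Big)^{b_{ij}},\qquad b_{ij}=b_{ji}\ge0,\qquad\sum_{j\ne i}b_{ij}=l_i .
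$$

The sum is non-empty exactly when the four weights admit a singlet. So the order $g^2$ term of $G$ is non-zero for all sufficiently large $N$, which completes the proof of (I).

## 4 Breakdown of factorization

Following [5], we call a term factorized if it is a product of at least two correlators of CPOs that have only the point $(x_0,y_0)$ in common. The conjecture of [6] says that a near-extremal correlator is a sum of such terms. To test it for $m=2$ and $n\ge4$, we use the polarizations (3.3) and the operator

$$
\mathcal D\,F=\Big(\prod_{i=3}^n(-\Box_i)\Big)\Big(F\prod_{i=3}^nD_{0i}^{1-k_i}\Big),
$$

taken at separated points.

By charge conservation, a factor that does not contain both $x_1$ and $x_2$ is either zero or extremal. An extremal correlator is proportional to $\prod D_{0i}^{k_i}$ at any coupling [4]. In a factorized term some point $x_i$ with $i\ge3$ belongs to such a factor. After multiplication by $D_{0i}^{1-k_i}$, the dependence on $x_i$ is the harmonic function $D_{0i}$. Hence $\mathcal D$ annihilates every factorized term.

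On the other hand, $-\Box D=\delta$ gives

$$
\prod_{i\in S}(-\Box_i)\,P_S=\prod_{i\in S}D_{0i}\sum_{(i_1,\dots,i_s)}D_{1i_1}D_{i_1i_2}\cdots D_{i_s2}>0 . \tag{4.1}
$$

So $\mathcal DG\ne0$ at order $g^{2(n-2)}$, and $G$ does not factorize for any $N\ge p$.

The conjecture was stated for single-trace operators. Eq. (3.7) already applies to single traces at $x_1,\dots,x_n$, so only the operator at $x_0$ has to be changed. In the normalization of the $\hat T$'s, the leading term of (3.7) is of order $\lambda^rN^{1-n}$. The difference $\hat T_p-N^{-p/2}O_p$ is a sum of products of $j\ge2$ traces with coefficients $O(N^{1-j})$.

Expand the correlator of such a product in connected correlators of single traces. Terms in which $x_1,\dots,x_n$ are shared among several factors are annihilated by $\mathcal D$. The only other term is the fully connected one, because correlators of $\bar Z$ alone vanish. It contributes $O(N^{1-j}N^{2-n-j})$, which is at most $O(N^{-1-n})$ and cannot cancel (4.1).

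Thus $\langle T_pT_{k_1}\cdots T_{k_n}\rangle$ fails to factorize at order $\lambda^{n-2}$, in the planar limit and for all sufficiently large $N$. This proves (II).

## 5 Strong coupling and consistent truncation

Let $m=2$, $k_1=k_2=2$ and $r=n-2\ge2$, with the polarizations (3.3). The only possible disconnected term contains the extremal correlator of $O_p$ with the operators at $x_3,\dots,x_n$, which is zero. These operators have no mutual singularities, so we may set $x_3=\dots=x_n$. Then $G$ becomes a 4-point function containing $B=T_{k_3}\cdots T_{k_n}$, which has dimension $p$.

For any two CPOs $A$ and $B$ of dimension $p$ write

$$
\langle A(\bar Z(x_0))\,\mathrm{tr}X^2(x_1)\,\mathrm{tr}\bar X^2(x_2)\,B(Z(x_3))\rangle=D_{12}^2D_{03}^p\,\big[\mathcal N_2\,(A,B)+F_{AB}\big].
$$

In the frame $x_0=\infty$, $x_1=e$, $x_2=x$, $x_3=0$, with $e^2=1$, define

$$
\mathcal I_{AB}=\frac1{\pi^2}\int\frac{d^4x}{x^2(x-e)^4}\,F_{AB}. \tag{5.1}
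$$

This is the integrated correlator of [10], written for our polarizations. It is computed by localization, for single- and multi-trace operators alike [10, 11]. Up to instantons, which are exponentially small in the planar limit,

$$
\mathcal I_{AB}=-2N^p\big[\langle :\!A\!:\,:\!B\!:M\rangle-\langle :\!A\!:\,:\!B\!:\rangle\langle M\rangle\big], \tag{5.2}
$$

$$
M=2\int_0^\infty\frac{w\,dw}{\sinh^2w}\Big(N^2-\mathrm{tr}\,e^{i\xi a/2}\;\mathrm{tr}\,e^{-i\xi a/2}\Big),\qquad \xi=\frac{w\sqrt\lambda}\pi . \tag{5.3}
$$

The average is over traceless Hermitian matrices $a$ with the weight $\exp(-\frac N2\mathrm{tr}\,a^2)$. Normal ordering implements the Gram–Schmidt subtraction of lower operators [15]. The overall constant in (5.2) depends on conventions, and is fixed by the one-loop result (3.7) for $A=B=T_2$.

In the appendix we evaluate (5.2) for $A=O_p$ and $B=T_{k_3}\cdots T_{k_n}$. The planar result is

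$$
\mathcal I=8(-1)^r(2N)^{1-r}\mathcal N_p\prod_{i=3}^nk_i\int_0^\infty\frac{w\,dw}{\sinh^2w}\,f(\xi), \tag{5.4}
$$

$$
f(\xi)=\xi^{r-1}\sum_{U\subset\{3,\dots,n\}}(-1)^{|U|}J_{r+\kappa_U}(\xi)\,J_{1+\kappa_U}(\xi),\qquad\kappa_U=\sum_{i\in U}(k_i-1). \tag{5.5}
$$

For $r=1$ the function $f$ becomes $J_1^2-J_p^2$, the kernel found in [10].

At small $\lambda$ the term $U=\emptyset$ dominates, and

$$
\mathcal I=8N^{1-r}\mathcal N_p\prod_{i=3}^nk_i\;\frac{(2r+1)!}{r!}\,\zeta(2r+1)\Big(-\frac\lambda{16\pi^2}\Big)^r+\dots \tag{5.6}
$$

This gives an independent check of (3.7) at every loop order $r$. At coincident points, $\sum_SP_SP_{\bar S}$ is $r!$ times a sum of $r+1$ products of two ladder integrals. The integration (5.1) turns each product into the wheel graph with $r+2$ spokes, whose value is $\binom{2r+2}{r+1}\zeta(2r+1)$ [16]. Eq. (3.7) therefore gives

$$
\mathcal I=4N^{1-r}\mathcal N_p\prod_{i=3}^nk_i\;(r+1)!\binom{2r+2}{r+1}\zeta(2r+1)\Big(-\frac\lambda{16\pi^2}\Big)^r+\dots,
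$$

which equals (5.6).

At large $\lambda$ the appendix gives

$$
\mathcal I=8(2N)^{1-r}\mathcal N_p\,(2r-1)!!\,(p+1)\prod_{i=3}^nk_i(k_i-1)\;\frac{\zeta(3)}{\lambda^{3/2}}+O(\lambda^{-5/2}). \tag{5.7}
$$

There is no term of order $\lambda^0$, in agreement with the vanishing of the supergravity couplings [7]. The first string correction is never zero.

These formulas do not change if the traces $T_{k_i}$ are replaced by $O_{k_i}$. A term of $B$ with $j$ extra traces has a coefficient $O(N^{-j})$, and (5.4) supplies a further $N^{-j}$.

For $2<m\le n-2$ we keep the two operators of dimension 2, and perform $m-2$ fusions of the type (2.3) among the operators at $x_3,\dots,x_n$. This leaves $r=n-m\ge2$ operators. By (2.3), extra traces again come with one factor of $1/N$ each. So (5.4)–(5.7) hold for the fused dimensions, up to a positive integer factor. This proves (III).

The simplest example is $\langle O_4O_2O_2O_2O_2\rangle$, for which

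$$
\frac{N\,\mathcal I}{\mathcal N_4}\simeq\frac{15\,\zeta(5)}{2\pi^4}\,\lambda^2\quad(\lambda\to0),\qquad\qquad
\frac{N\,\mathcal I}{\mathcal N_4}\simeq\frac{240\,\zeta(3)}{\lambda^{3/2}}\quad(\lambda\to\infty).
$$

More generally, $\langle O_p\,O_2\cdots O_2\rangle$ is non-zero at large $\lambda$ for every even $p\ge4$ and every $n\ge p/2+2$.

If the truncation to the massless multiplet were consistent, no vertex would be linear in a massive field, and all these correlators would vanish at tree level [2]. Given the AdS/CFT correspondence, the truncation is therefore broken at order $\alpha'^3$ at every even Kaluza–Klein level $p\ge4$.

For $p=4$ this agrees with a known bulk effect. The $R^4$ interaction sources the breathing mode of $S^5$ in the black 3-brane background [17], and this mode lies in the supermultiplet of $O_4$.

## 6 Conclusion

We have found the first renormalized order of the connected correlators of extended CPOs. For $m\ge2$ it is $\max(1,n-m)$ loops. The subextremal correlators studied in [2] are thus the last ones that vanish at all couplings. Beyond them, the vanishing of near-extremal correlators is a property of the first $n-m$ orders of perturbation theory and of the supergravity limit.

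The changes of basis that correspond to field redefinitions in [2] cannot restore it. Adding multi-trace CPOs to $O_p$ would make some extremal correlator non-zero. Adding them to the other operators, with coefficients regular at $g=0$, leaves the leading term unchanged by (3.2).

Our results have three limitations. For $m\ge n$ we have not excluded accidental zeros of the one-loop term at small $N$. At strong coupling we needed two operators of dimension 2. Finally, (5.7) determines only an integral of the $\alpha'^3$ correction, and not the individual bulk vertices.

## 7 Appendix

We first derive (5.4). The function $M$ does not depend on $\mathrm{tr}\,a$. We regard $O_p$ as a function of the traceless part of $a$, and may then work with $U(N)$ matrices. Eq. (2.1) remains valid, with products containing $T_1$ counted as multi-traces.

Put $\epsilon=1/N$, and let $z_j$ be the eigenvalues of $a$ and $\Delta$ their Vandermonde determinant. On invariant functions,

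$$
:\!B\!:\;=\Delta^{-1}\exp\Big(-\frac\epsilon2\sum_j\partial_j^2\Big)\Delta B .
$$

Hence $\mathrm{tr}\,e^{\sigma a}:\!B\!:\;=\;:\!E_\sigma B\!:$, where $E_\sigma=\Delta^{-1}\sum_je^{\sigma(z_j+\epsilon\partial_j)}\Delta$. As is standard in the Gaussian model, we write the sum over $j$ as a sum of residues:

$$
E_\sigma B=\frac{e^{\epsilon\sigma^2/2}}{\epsilon\sigma}\oint\frac{dz}{2\pi i}\,e^{\sigma z}\prod_l\frac{z+\epsilon\sigma-z_l}{z-z_l}\;B\big|_{T_k\to T_k+(z+\epsilon\sigma)^k-z^k}. \tag{7.1}
$$

The contour is a large circle, on which

$$
\prod_l\frac{z+\epsilon\sigma-z_l}{z-z_l}=\Big(1+\frac{\epsilon\sigma}z\Big)^N\exp\Big(-\sum_{k\ge1}\frac{T_k}k\big[(z+\epsilon\sigma)^{-k}-z^{-k}\big]\Big). \tag{7.2}
$$

For $r\ge2$ we have $(O_p,B)=0$. By (2.1), (5.2) and (5.3),

$$
\mathcal I=4\mathcal N_p\int_0^\infty\frac{w\,dw}{\sinh^2w}\,W,\qquad W=[T_p]\,E_\sigma E_{-\sigma}B,\qquad\sigma=\frac{i\xi}2. \tag{7.3}
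$$

All the $k_i$ are smaller than $p$, so $T_p$ can only come from the exponential in (7.2). Applying (7.1) twice gives the finite-$N$ formula

$$
W=\frac{e^{\epsilon\sigma^2}}{\epsilon^2\sigma^2}\oint\frac{dz'}{2\pi i}\oint\frac{dz}{2\pi i}\,e^{\sigma(z-z')}\Big(1+\frac{\epsilon\sigma}z\Big)^N\Big(1-\frac{\epsilon\sigma}{z'}\Big)^N\Big(1-\frac{\epsilon^2\sigma^2}{(z'-z-\epsilon\sigma)^2}\Big)\frac{\delta_{-p}}p\prod_{i=3}^n\delta_{k_i},
$$

where $|z'|\gg|z|\gg|\epsilon\sigma|$ and $\delta_k=(z+\epsilon\sigma)^k-z^k+(z'-\epsilon\sigma)^k-z'^k$.

As in [10], the planar limit is taken under the integral over $w$. Then $\delta_k\simeq\epsilon\sigma k\,(z^{k-1}-z'^{k-1})$, and

$$
W\simeq-(\epsilon\sigma)^{r-1}\oint\frac{dz'}{2\pi i}\oint\frac{dz}{2\pi i}\,e^{\sigma(z+1/z-z'-1/z')}\,(z^{-p-1}-z'^{-p-1})\prod_{i=3}^nk_i(z^{k_i-1}-z'^{k_i-1}).
$$

Expand the product, letting $U$ label the factors in which $z'$ is chosen, and use

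$$
\oint\frac{dz}{2\pi i}\,z^{-\nu-1}e^{\pm\sigma(z+1/z)}=(\pm i)^{|\nu|}J_{|\nu|}(\xi).
$$

The term with $z^{-p-1}$ gives $(-1)^r(2N)^{1-r}\prod k_i\,f(\xi)$. The other term follows from it by $\xi\to-\xi$, and $f$ is even. Substituting the sum into (7.3) gives (5.4).

We now turn to large $\lambda$. The Weber–Schafheitlin integral gives, for $-2r<\mathrm{Re}\,u<2-r$,

$$
\int_0^\infty\xi^{u-1}f(\xi)\,d\xi=\frac{2^{u+r-2}\,\Gamma(2-r-u)}{\Gamma(1-\frac u2)\,\Gamma(2-r-\frac u2)}\,\Sigma(u),\qquad
\Sigma(u)=\sum_U(-1)^{|U|}\frac{\Gamma(\kappa_U+r+\frac u2)}{\Gamma(\kappa_U+2-\frac u2)}.
$$

We also have $\int_0^\infty w^{1-u}\sinh^{-2}w\,dw=2^u\,\Gamma(2-u)\zeta(1-u)$. Therefore

$$
\int_0^\infty\frac{w\,dw}{\sinh^2w}f(\xi)=\int\frac{du}{2\pi i}\Big(\frac{\pi}{\sqrt\lambda}\Big)^{u}\,\frac{2^{2u+r-2}\,\Gamma(2-u)\,\zeta(1-u)\,\Gamma(2-r-u)}{\Gamma(1-\frac u2)\,\Gamma(2-r-\frac u2)}\,\Sigma(u), \tag{7.4}
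$$

with the contour in the same strip. The integrand decays exponentially in the imaginary direction, so the contour can be moved to the right.

The possible poles are at integers $u\ge2-r$. At such a point the summand of $\Sigma$ is a polynomial in $\kappa_U$ of degree $u+r-2$. The alternating sum is $(-1)^r$ times an $r$-th finite difference with steps $k_i-1$. Hence $\Sigma(u)=0$ for $u=2-r,\dots,1$, which cancels the poles of $\Gamma(2-r-u)$ there.

The pole of $\zeta(1-u)$ at $u=0$ would give the supergravity term. It is cancelled by the zero of $1/\Gamma(2-r-\frac u2)$, because $r\ge2$. At even $u\ge2$ the two poles of the numerator are cancelled by the two Gamma functions in the denominator. The first poles are thus at $u=3$ and $u=5$.

At $u=3$ the polynomial is $\prod_{j=0}^r(\kappa+j+\frac12)=\kappa^{r+1}+\frac12(r+1)^2\kappa^r+\dots$. Using $\sum_{i\ge3}(k_i-1)=p-r$, we find

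$$
\Sigma(3)=(-1)^r\,\frac{(r+1)!}2\,(p+1)\prod_{i=3}^n(k_i-1).
$$

The other factors at this point are

$$
2^u\,\Gamma(2-u)\zeta(1-u)\to\frac{2\zeta(3)}{\pi^2},\qquad
\Gamma(2-r-u)\simeq\frac{(-1)^r}{(r+1)!\,(u-3)},\qquad
\Gamma(-\tfrac12)\Gamma(\tfrac12-r)=\frac{(-2)^{r+1}\pi}{(2r-1)!!}.
$$

Taking minus the residue, we find that (7.4) equals

$$
(-1)^r(2r-1)!!\,(p+1)\prod_{i=3}^n(k_i-1)\,\frac{\zeta(3)}{\lambda^{3/2}}+O(\lambda^{-5/2}).
$$

Together with (5.4), this gives (5.7).
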